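# Incompressible quantum solids are not superfluid

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Motivations

Whether a solid can also be a superfluid is an old question for strongly interacting bosons. Helium adsorbed on a crystalline substrate is a natural place to ask it. Nava [1] simulated ⁴He on graphene-fluoride (GF) and graphane (GH) and found a commensurate solid at filling 2/7. Its zero-temperature superfluid fraction was estimated as 0.23 on GF and 0.61 on GH.

That evidence was presented as preliminary, and two questions were left open. Is the commensurate phase thermodynamically stable? Does its superfluidity survive in large systems?

We prove that, for lattice bosons, the two answers cannot both be positive. **If the filling stays constant over an interval of chemical potential, the ground-state superfluid fraction vanishes in the thermodynamic limit.** This follows from an inequality between superfluid stiffness and density response, valid at any interaction strength, dimension and temperature. We assume neither a spectral gap nor a unique infinite-volume ground state.

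The result covers the helium Hamiltonian of [1], including its van der Waals tail, on a spatial grid of any fixed spacing. It does not cover the continuum limit taken before the thermodynamic limit.

### 1.2 Commensurability and superfluidity

Prokof'ev and Svistunov [2] argued that a pinned solid must be compressible in order to be superfluid. Their physical arguments use coarse-grained world lines and the number–phase uncertainty relation. Simulations support this picture for lattice bosons [3]. On GF, Moroni, Ancilotto, Silvestrelli and Reatto [4] found a plateau at filling 1/6 whose superfluid signal disappears with increasing size.

On the rigorous side, Tasaki and Watanabe [5] proved that a charge gap excludes off-diagonal long-range order. This does not settle the superfluid fraction, since stiffness can exist without a condensate.

Insensitivity to a boundary twist is known for a unique gapped ground state [6], and for the half-filled Hubbard model at strong coupling [7]. A plateau, however, gives no gap to excitations at fixed particle number. We know of no earlier proof that a plateau alone excludes stiffness.

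### 1.3 Methodology and outline

We estimate the energy in an imaginary vector potential [8] in two ways. Positivity shows that a superfluid gains an energy quadratic in the vector potential. On the other hand, shifting the imaginary time of neighboring slabs converts a vector potential into a chemical potential, from which an incompressible system gains nothing. The maximum modulus principle connects the shifted and unshifted problems.

Section 2 defines the model, Section 3 gives the results, and Section 4 draws the conclusions. The main inequality is proved in Section 5.

## 2. The model and its superfluid response

Let $\Lambda$ consist of $L$ cyclically arranged layers of $A$ sites each. A site holds at most $q$ bosons, and $b_j$ is the correspondingly truncated annihilation operator. The Hamiltonian is

$$
H=-\sum_{j\ne k}t_{jk}b_j^\dagger b_k+\sum_jU_j(n_j)+\sum_{\{j,k\}}v_{jk}n_jn_k . \tag{1}
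$$

The amplitudes $t_{jk}=t_{kj}\ge0$ define a connected graph and join only sites in equal or adjacent layers. The real functions $U_j$ include the substrate and a chemical potential term $-\mu n_j$. The $v_{jk}$ are real and may have either sign.

Let $J$ bound the sum of the norms of all terms acting on any one site. Let $w(r)$ bound the same sum restricted to pairs more than $r$ layers apart.

**Definition 1.** Let $H(\theta)$ be obtained by multiplying the hops from layer $L$ to layer 1 by $e^{i\theta}$, and the reverse hops by $e^{-i\theta}$. Let $F(\theta)$ be its free energy with $N$ particles at temperature $T$, or its ground-state energy if $T=0$. The stiffness per site is

$$
D=\frac{L^2\Upsilon}{|\Lambda|},\qquad \Upsilon=F''(0).
$$

For $T>0$ one has $\Upsilon=T\langle W^2\rangle$, where $W$ is the winding number [9] and $k_B=1$. For $T=0$, $\Upsilon$ gives the long-time diffusion of the center of mass [10]. These are the two estimators used in [1], and both show that $D\ge0$. With layer spacing $d$, atomic mass $m_4$ and filling $x=N/|\Lambda|$,

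$$
\frac{\rho_s}{\rho}=\frac{m_4d^2}{\hbar^2x}\,D .
$$

**Definition 2.** Let $E_N$ be the lowest energy of $H$ with $N$ particles. Set

$$
u=\frac{\langle H\rangle_{N,T}-E_N}{|\Lambda|},\qquad
g(\delta)=\frac1{|\Lambda|}\max_{N'}\big\{\delta|N'-N|-(E_{N'}-E_N)\big\}.
$$

Here $g(\delta)\ge0$ is the energy per site gained by changing the particle number after $\mu$ is shifted by $\pm\delta$. The thermal energy satisfies $u\le T\ln(q+1)$, because $F(0)\le E_N$.

## 3. Superfluidity and compressibility

### 3.1 The main inequality

**Theorem 1.** *There is an absolute constant $C$ such that, for all $N$, all $T\ge0$, all $0<\delta\le J/q$, and all integers $r\ge1$, $\ell\ge2$ with $2r\ell\le L$,*

$$
D\le C\Big(\frac{Jr\ell}{\delta}\Big)^2
\Big[g(\delta)+u+w(r)+Je^{-\ell}+\frac{Jr}{L}\Big]. \tag{2}
$$

Theorem 1 requires no translation invariance. For its consequences we take a periodic model and growing boxes with $N/|\Lambda|\to x\in(0,q)$. We assume

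$$
w(r)=O(r^{-\gamma}),\qquad\gamma>2,
$$

uniformly in the box.

Let $e(x)$ be the limiting ground-state energy per site, without the chemical potential term. By the standard existence of the thermodynamic limit and equivalence of ensembles [11], $e$ is convex and

$$
g(\delta)\to g_\infty(\delta)=\max_{x'}\big\{\delta|x'-x|-[e(x')-e(x)-\mu(x'-x)]\big\}. \tag{3}
$$

In Sections 3.2 and 3.3, once $\mu$ is chosen, energies are measured in units of $J$.

### 3.2 Commensurate phases

We say that $x$ is a *plateau* if the left and right derivatives of $e$ at $x$ satisfy $\mu_-<\mu_+$. Equivalently, the zero-temperature filling equals $x$ throughout $(\mu_-,\mu_+)$.

**Theorem 2.** *On a plateau, $D\to0$ at $T=0$. At $T>0$, if $\limsup u\le\bar u$ with $0<\bar u\le e^{-2}$, then*

$$
\limsup D\le C'\,\bar u^{\,1-2/\gamma}\ln^2(1/\bar u), \tag{4}
$$

*with $C'$ independent of $T$. For finite-range interactions the exponent $1-2/\gamma$ can be replaced by 1.*

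*Proof.* Take $\mu=(\mu_-+\mu_+)/2$ and $\delta=\min\{(\mu_+-\mu_-)/2,\,1/q\}$. Convexity gives $g_\infty(\delta)=0$. For fixed $r$ and $\ell$, (2) becomes

$$
\limsup D\le C''r^2\ell^2\big(\bar u+r^{-\gamma}+e^{-\ell}\big).
$$

The choices $r=\lceil\bar u^{-1/\gamma}\rceil$ and $\ell=\lceil\ln(1/\bar u)\rceil$ give (4). For finite range, keep $r$ fixed with $w(r)=0$. At $T=0$ we may let $\bar u\to0$. ∎

### 3.3 Superfluid phases

Let $x(\mu')$ denote any minimizer of $e(x')-\mu'x'$.

**Theorem 3.** *Suppose that $\limsup D>0$ at $T=0$. Then $\mu=e'(x)$ exists, and there is $c>0$ such that for all small $\delta>0$*

$$
x(\mu+\delta)-x(\mu-\delta)\ge
\begin{cases}
c\,\delta/\ln^2(1/\delta)&\text{for finite range},\\
c\,\delta^3/\ln^4(1/\delta)&\text{for }\gamma=4 .
\end{cases}
$$

*Proof.* Differentiability follows from Theorem 2. The square bracket in (3) is then non-negative, and the maximum is attained at one of $x(\mu\pm\delta)$. Together with (2), this gives

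$$
\delta\,[x(\mu+\delta)-x(\mu-\delta)]\ge g_\infty(\delta)\ge
\frac{\delta^2\limsup D}{Cr^2\ell^2}-w(r)-e^{-\ell}.
$$

For finite range, take $r$ fixed and $\ell=\lceil3\ln(1/\delta)\rceil$. For $\gamma=4$, take $\ell=\lceil5\ln(1/\delta)\rceil$ and $r=\lceil c_1\ell/\delta\rceil$ with $c_1$ large. ∎

### 3.4 Discussion: ⁴He on GF and GH

Place the Hamiltonian of [1] on a grid commensurate with the substrate and of finite height. Use the nearest-neighbor Laplacian and any finite maximum occupation per grid point. The result has the form (1). The inverse sixth-power attraction, summed over a film, gives $\gamma=4$. The theorems therefore apply whatever the details of the adsorption potential.

At $T=0$ there remain three possibilities for the 2/7 solid.

1. It is stable over an interval of $\mu$ at coverage exactly 2/7. Its superfluid fraction then tends to zero, and a nonzero estimate is an effect of finite size or finite imaginary time.
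2. It is an equilibrium state at only one value of $\mu$. Superfluidity is then not excluded, but the coverage is not locked to 2/7.
3. It is not an equilibrium state.

The same alternatives hold for the 1/6 solid, where [4] gives numerical evidence for the first.

Ref. [1] also suggests a possible supersolid transition at very low temperature. On a plateau, (4) shows that the stiffness tends to zero as $T\to0$. If $u=O(T^a)$ with $a>2$, as for gapped or sound-like excitations, the stiffness is $o(T)$. A superfluid film is expected to have stiffness at least of order $T$ [12]. Granting that criterion, which we do not prove, there is no superfluid phase at low temperature either.

## 4. Conclusions

For lattice bosons with non-negative hopping and bounded occupation, a density plateau excludes ground-state superfluidity. Conversely, the density of a superfluid must respond to arbitrarily small changes of the chemical potential. This proves a quantitative lattice version of the claim of [2]. It also excludes, on every grid, a supersolid locked at the 2/7 coverage of [1].

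We have not determined which of the three alternatives holds for the potentials of [1]. The constant in (2) is too large to constrain a simulation of a hundred atoms numerically. Finally, $J$ diverges as the grid is refined, so the strictly continuous problem remains open.

## 5. Mathematical details

Fix $r,\ell,\delta$ as in Theorem 1. Let $H^r$ be $H$ without the pair terms spanning more than $r$ layers. Then $H-H^r$ is diagonal in the occupation basis and

$$
\|H-H^r\|\le\tfrac12|\Lambda|w(r). \tag{5}
$$

### 5.1 An imaginary twist

The first step combines Leggett's variational phase [13] with an equilibrium form of the quadratic bound on current fluctuations [14].

**Statement 1.** *For every $\Theta>0$, the operator $-H^r(-i\Theta)$ has a real eigenvalue $\lambda$ in the $N$-particle sector with*

$$
\lambda\ge-\langle H^r\rangle_{N,T}+\tfrac12\Upsilon\Theta^2. \tag{6}
$$

*Proof.* For distinct configurations $R,R'$, write

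$$
\langle R|H(\theta)|R'\rangle=-h_{RR'}e^{i\theta\sigma_{RR'}},
$$

where $h\ge0$ is symmetric and $\sigma$ is antisymmetric. Let $\varrho$ be the Gibbs state, or ground state, of $H$ with $N$ particles. By connectedness and positivity,

$$
p_R:=\varrho_{RR}>0,\qquad 0\le\varrho_{RR'}\le\sqrt{p_Rp_{R'}} .
$$

For a real function $f$ of the configuration, set $\xi_{RR'}=\sigma_{RR'}+f_{R'}-f_R$. The trial state $e^{i\theta f}\varrho e^{-i\theta f}$ has the same entropy as $\varrho$. Hence

$$
F(\theta)-F(0)\le\sum_{R\ne R'}h_{RR'}\varrho_{RR'}\big(1-\cos\theta\xi_{RR'}\big).
$$

The function $F$ is even and smooth near zero; at $T=0$ this uses simplicity of the ground state in the finite box. Thus, for every $f$,

$$
\Upsilon\le\sum_{R\ne R'}h_{RR'}\varrho_{RR'}\xi_{RR'}^2 . \tag{7}
$$

By the Perron–Frobenius theorem, $-H^r(-i\Theta)$ has a strictly positive eigenvector $\phi$ with a real eigenvalue $\lambda$. Define $f$ by $\phi_R=\sqrt{p_R}\,e^{\Theta f_R}$. Multiply the eigenvalue equation by $p_R/\phi_R$, sum over $R$, and symmetrize:

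$$
\lambda=-\sum_Rp_RH^r_{RR}+\sum_{R\ne R'}h_{RR'}\sqrt{p_Rp_{R'}}\cosh(\Theta\xi_{RR'}).
$$

Now use $\sqrt{p_Rp_{R'}}\ge\varrho_{RR'}$, the inequality $\cosh t\ge1+t^2/2$, and (7). ∎

### 5.2 Short evolutions in complex time

A *string* is a tensor product of single-site unitaries, together with a specified set of sites outside which it is the identity. An *expansion* is a representation $X=\sum_ac_aO_a$ in strings $O_a$ with nonempty sets $S_a$. The sum may include integrals. Its *weight* is $\sum_a|c_a|$, which bounds $\|X\|$. For a given expansion define

$$
\|X\|_\kappa=\max_j\sum_{a:\,j\in S_a}|c_a|e^{\kappa|S_a|}.
$$

A *kick* is the instantaneous application of a string during an evolution. The next estimate is of a standard type [15].

**Statement 2.** *Let $\kappa\ge1$ and $\|X\|_\kappa\le a$. Let $\Gamma$ be the evolution generated by $X$ over a time $t\le1/(8a)$, with finitely many kicks. Then the commutator expansion of $\Gamma Y\Gamma^{-1}$ satisfies*

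$$
\|\Gamma Y\Gamma^{-1}\|_{\kappa-1}\le2\|Y\|_\kappa .
$$

*Proof.* Conjugation by a kick sends a string to a string with the same set. In the interaction picture of the kicks, the generator is therefore time dependent with unchanged norm.

Two strings commute unless their sets meet. If they meet, the commutator consists of two strings on the union of the sets. Since $|S|e^{-\epsilon|S|}\le1/(e\epsilon)$,

$$
\|[X,Y]\|_{\kappa-\epsilon}\le\frac4{e\epsilon}\|X\|_\kappa\|Y\|_\kappa .
$$

Apply this $n$ times with $\epsilon=1/n$. Because $n!\ge(n/e)^n$, the $n$th term of the time-ordered series has norm at most

$$
\frac{t^n}{n!}\Big(\frac{4an}{e}\Big)^n\|Y\|_\kappa\le(4at)^n\|Y\|_\kappa\le2^{-n}\|Y\|_\kappa .
$$

Summing over $n$ proves the claim. ∎

### 5.3 Slabs with shifted times

Divide the ring into $M=\lfloor L/(r\ell)\rfloor\ge2$ consecutive slabs, each of at least $r\ell$ layers. For real $|\nu|\le\delta$, write on the full Fock space

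$$
K=H^r-\nu\hat N=\sum_{m=1}^M(K_m+V_m).
$$

Here $K_m$ contains the terms inside slab $m$, and $V_m$ contains those crossing the cut that follows it. The term $V_M$ closes the ring.

By polar decomposition, a matrix of norm at most one is the mean of two unitaries. Each term of $K$ is a product of at most two single-site operators, so $K$ has an expansion with

$$
\|K\|_3\le J_*:=2e^6J .
$$

Set $\tau_0=1/(40J_*)$, and for complex $z$ define

$$
V_m(z)=e^{zK_m}V_me^{-zK_m},\qquad K(z)=\sum_{m=1}^M\big(K_m+V_m(z)\big).
$$

Statement 2 gives $\|V_m(z)\|_2\le2J_*$ for $|z|\le\tau_0$.

For $m<M$, the operator

$$
G_m(\zeta)=\sum_{l\le m}K_l+\sum_{l<m}V_l(\zeta)
$$

acts on the first $m$ slabs. Each site belongs to the sets of at most two of the $V_l(\zeta)$, so $\|G_m(\zeta)\|_2\le5J_*$ for $|\zeta|\le\tau_0$.

Let $P_m$ be the union of slabs $1,\dots,m-1$ and the first $r$ layers of slab $m$.

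**Statement 3.** *Let $m<M$ and $|z|,|z'|,|\zeta|\le\tau_0$. Let $\Gamma$ be the evolution $e^{-z'G_m(\zeta)}$, interrupted by finitely many kicks in $P_m$. Then*

$$
\Gamma V_m(z)\Gamma^{-1}-V_m(z-z')
$$

*has an expansion supported in $P_{m+1}$, of weight at most $\eta=8J_*rAe^{-\ell}$.*

*Proof.* Expand both $\Gamma V_m(z)\Gamma^{-1}$ and $e^{-z'K_m}V_m(z)e^{z'K_m}$ by Statement 2. Each expansion has $\|\cdot\|_1\le4J_*$.

The strings whose sets avoid $P_m$ involve neither the kicks nor any term of $G_m(\zeta)-K_m$. They coincide in the two expansions and cancel.

Every remaining set is a connected union of sets of the original terms, including one from $V_m$. It therefore contains one of the $rA$ sites in the first $r$ layers of slab $m+1$. It also reaches $P_m$, in steps of at most $r$ layers, so it has at least $\ell$ sites. Each expansion thus contributes weight at most $4J_*rAe^{-\ell}$. ∎

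### 5.4 Removing the time shifts

Although $K(z)$ is not Hermitian, its evolution grows hardly faster than that of $K$.

**Statement 4.** *For $|z|\le\tau_0$ and $\tau\ge0$,*

$$
\|e^{-\tau K(z)}\|\le e^{M|\Lambda|}\exp\Big(\tau\big[-\min\operatorname{spec}K+3J_*rA+2M\eta\big]\Big). \tag{8}
$$

*Proof.* Write $z=s+iy$. For $0\le m<M$, define the open-chain operators

$$
K^{(m)}=\sum_{l=1}^MK_l+\sum_{l\le m}V_l(iy)+\sum_{m<l<M}V_l(z).
$$

Let $\Phi_m$ be the supremum of the norms of all evolutions over time $\tau$ with generator $-K^{(m)}$ and finitely many kicks supported in $P_{m+1}\cup(\text{slab }M)$.

We use the following observation twice. Suppose the generator is perturbed by an operator which, at each time, has an expansion of weight at most $a$ in that region. Then the norm of the evolution is at most $e^{a\tau}\Phi_m$. Indeed, the $n$th term of the Dyson series is a combination of kicked evolutions of total weight at most $(a\tau)^n/n!$.

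*Opening the ring.* The term $V_M(z)$ is supported in $P_1\cup(\text{slab }M)$ and has weight at most $2J_*rA$. Hence

$$
\|e^{-\tau K(z)}\|\le e^{2J_*rA\tau}\Phi_0. \tag{9}
$$

*Removing the real shift.* Fix $1\le m<M$ and write

$$
K^{(m-1)}=G+G'+V_m(z),\qquad G=G_m(iy),
$$

where $G'$ acts only on the slabs beyond $m$. Let $\mathcal U(t)$ be an evolution admitted in $\Phi_{m-1}$. Each of its kicks factorizes into a left kick in $P_m$ and a right kick in slab $M$.

Let $\mathcal U_L(t)$, for all real $t$, be the evolution generated by $-G$ with only the left kicks. Define

$$
\Gamma(t)=\mathcal U_L(t+s)\,\mathcal U_L(t)^{-1},\qquad
\widetilde{\mathcal U}(t)=\Gamma(t)\,\mathcal U(t)\,\Gamma(0)^{-1}.
$$

Between kicks, $\dot\Gamma=-G\Gamma+\Gamma G$. Since $\Gamma$ commutes with $G'$,

$$
\frac{d\widetilde{\mathcal U}}{dt}=-\big[G+G'+\Gamma(t)V_m(z)\Gamma(t)^{-1}\big]\widetilde{\mathcal U}.
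$$

A left kick of $\mathcal U$ at time $t_1$ is canceled by the jump of $\mathcal U_L(t)^{-1}$. The same string reappears at time $t_1-s$ through $\mathcal U_L(t+s)$. The right kicks are unchanged. Thus all kicks of $\widetilde{\mathcal U}$ are admitted in $\Phi_m$.

By Statement 3 with $z'=s$, the bracket equals $K^{(m)}$ plus an operator of weight at most $\eta$ in $P_{m+1}$. So $\|\widetilde{\mathcal U}(\tau)\|\le e^{\eta\tau}\Phi_m$. Also,

$$
\|\Gamma(t)^{\pm1}\|\le e^{\tau_0\|G\|}\le e^{|\Lambda|/8}.
$$

It follows that

$$
\Phi_{m-1}\le e^{|\Lambda|}e^{\eta\tau}\Phi_m . \tag{10}
$$

The last operator $K^{(M-1)}$ is Hermitian, and kicks are unitary. Therefore

$$
\Phi_{M-1}\le\exp\big(-\tau\min\operatorname{spec}K^{(M-1)}\big). \tag{11}
$$

*Removing the imaginary shift.* Conjugate $K^{(M-1)}$ successively by the unitaries $e^{-iyG_m(0)}$, for $m=1,\dots,M-1$. By Statement 3 with $z=z'=iy$, step $m$ replaces $V_m(iy)$ by $V_m$, up to a Hermitian error of norm at most $\eta$. The sum of the other terms is unchanged. We discard the error at each step, and end with $K-V_M$.

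Since $\|V_M\|\le J_*rA$,

$$
\min\operatorname{spec}K^{(M-1)}\ge\min\operatorname{spec}K-J_*rA-M\eta . \tag{12}
$$

Equations (9)–(12) give (8). ∎

### 5.5 Proof of Theorem 1

Let $H_m$ be the part of $H^r$ inside slab $m$, and let $\hat N_m$ be the particle number of that slab. These two operators commute. Define the entire functions

$$
\vartheta(z)=\frac{\delta(\tau_0^2+z^2)}{2\tau_0},
$$

$$
\mathcal H(z)=\sum_m\Big[H_m+e^{zH_m-\vartheta(z)\hat N_m}\,V_m\,e^{-zH_m+\vartheta(z)\hat N_m}\Big].
$$

*At the center $z=0$,* each forward hop across a cut is multiplied by $e^{\delta\tau_0/2}$, and each backward hop by its inverse. Conjugation by $\exp(-\tfrac12\delta\tau_0\sum_mm\hat N_m)$ moves all these factors to the last cut. Thus $\mathcal H(0)$ is similar to $H^r(-i\Theta)$, with

$$
\Theta=\frac{M\delta\tau_0}{2}\ge\frac{L\delta\tau_0}{4r\ell}. \tag{13}
$$

By Statement 1, $-\mathcal H(0)$ has a normalized $N$-particle eigenvector $\psi$ whose eigenvalue $\lambda$ satisfies (6).

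*On the circle $z=\tau_0e^{i\alpha}$,* we have

$$
\vartheta(z)=\nu z,\qquad \nu=\delta\cos\alpha\in[-\delta,\delta].
$$

Hence $\mathcal H(z)=K(z)+\nu\hat N$, with $K=H^r-\nu\hat N$. The twist has become a real shift of the chemical potential. By (5) and Definition 2,

$$
-\nu N-\min\operatorname{spec}K\le-E_N+|\Lambda|\big[g(\delta)+\tfrac12w(r)\big]. \tag{14}
$$

The function $z\mapsto\langle\psi|e^{-\tau\mathcal H(z)}|\psi\rangle$ is entire and equals $e^{\tau\lambda}$ at $z=0$. Since $K(z)$ conserves the particle number, (8) and (14) bound this function on the circle. Apply the maximum modulus principle, take logarithms, divide by $\tau$, and let $\tau\to\infty$ in the fixed box. The prefactor in (8) drops out, leaving

$$
\lambda\le-E_N+|\Lambda|\big[g(\delta)+\tfrac12w(r)\big]+3J_*rA+2M\eta .
$$

Combine this with (6), using

$$
\langle H^r\rangle_{N,T}\le E_N+|\Lambda|\big[u+\tfrac12w(r)\big],\qquad
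2M\eta\le8J_*|\Lambda|e^{-\ell}.
$$

With (13), we obtain

$$
\frac{\delta^2\tau_0^2}{32\,r^2\ell^2}\,D\le g(\delta)+u+w(r)+8J_*e^{-\ell}+\frac{3J_*r}{L}.
$$

Since $J_*=2e^6J$ and $\tau_0=1/(40J_*)$, this is (2). ∎
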